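# Optimal rates for convex set estimation from support functions in the $L_p$ and Hausdorff metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact, convex set in $\mathbb R^d$ is to be estimated from $n$ noisy values of its support function. For uniformly distributed directions, we determine the minimax risk up to constants in every $L_p$ metric, $1\le p\le\infty$. The squared-error rate $n^{-4/(d+3)}$, known for $p=2$, holds exactly when $p\le d+3$. In the Hausdorff metric the rate is $n^{-2/(d+1)}$, with no logarithmic factor. One estimator, given by a convex program of polynomial size, attains all these rates. Fixed and arbitrary designs are also treated.

## 1. Introduction

Let $K\subseteq\mathbb R^d$, $d\ge2$, be compact and convex, with support function $h_K(u):=\max_{z\in K}z\cdot u$. We observe
$$Y_i=h_K(u_i)+\xi_i,\qquad i=1,\dots,n,$$
where the $u_i$ lie on the unit sphere $S^{d-1}$. The errors $\xi_i$ are independent $N(0,\sigma^2)$ variables, independent of the design. The set $K$ belongs to the class $\mathcal K^d(\Gamma)$ of compact, convex subsets of the centered ball of radius $\Gamma$. Both $\sigma$ and $\Gamma$ are known.

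With $\nu$ the uniform probability measure on $S^{d-1}$, put
$$\ell_p(K,L):=\|h_K-h_L\|_{L_p(\nu)},\qquad R_p(n):=\inf_{\tilde K}\sup_{K\in\mathcal K^d(\Gamma)}\mathbb E_K\,\ell_p^2(\tilde K,K).$$
These metrics increase with $p$, and $\ell_\infty$ is the Hausdorff distance.

The existing theory is mainly about $p=2$. Gardner, Kiderlen and Milanfar [8] gave rates for the least squares estimator. Guntuboyina [10] showed that the minimax rate is $n^{-4/(d+3)}$, both for uniform random design and, with the empirical $L_2$ loss, for well-spread fixed designs. The estimator attaining that rate searches a net of exponential size. A lower bound of the same order for every finite $p$ is in [9].

Kur, Rakhlin and Guntuboyina [13] later proved that least squares is suboptimal for $d\ge6$. For $d=2$, Cai, Guntuboyina and Wei [4] constructed an estimator of $h_K(u)$ that is optimal at each individual $K$. In the related problem of multivariate convex regression, Kur and Putterman [12] attained the $L_2$ rate in time $n^{O(d)}$, up to a power of $\log n$.

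Brunel's survey [3] lists the optimal Hausdorff rate as an unsolved problem. Converting the $L_2$ rate by Vitale's inequality [16], as is done in [8], gives only $n^{-8/((d+1)(d+3))}$ for the squared loss. Treating $h_K$ as a general Lipschitz function gives $(\log n/n)^{2/(d+1)}$; see Stone [14].

To describe our results, define
$$\rho_p:=\Gamma\Big(\frac{\sigma^2}{n\Gamma^2}\Big)^{\gamma_p},\qquad
\gamma_p:=\begin{cases}\dfrac2{d+3},&1\le p\le d+3,\\[2mm] \dfrac{1+(d-1)/p}{d+1},&d+3\le p\le\infty.\end{cases}\tag{1}$$
Thus $\rho_2^2=\sigma^{8/(d+3)}\Gamma^{2(d-1)/(d+3)}n^{-4/(d+3)}$ is the rate of [10]. Our main upper bounds assume that, for a sufficiently large constant $C$,
$$n\ge C\max\{(\sigma/\Gamma)^2,(\Gamma/\sigma)^d\}.\tag{2}$$

1. **Uniform random design.** The main result, Theorem 5.1, is that
$$c\rho_p^2\le R_p(n)\le C\rho_p^2\qquad\text{for all }1\le p\le\infty,$$
with constants depending only on $d$. So the rate of [10] holds for the stronger loss $\ell_{d+3}$, and for no larger exponent. Under (2), the theorem also removes the extra factor of order $1+\Gamma^2/\sigma^2$ in [10, Theorem 4.1]. One estimator serves for all $p$, and it is computed from a convex program of size $n^{O(d)}$.

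2. **A single direction.** For the same design, Theorems 5.1 and 5.2 identify the optimal accuracy for $h_K(u)$ at every $K$ and $u$, in terms of the volume of a cap of $K$. This is an analogue of the planar theory of [4] in every dimension.

3. **Well-spread fixed designs.** The Hausdorff risk is again of order $\rho_\infty^2$. For finite $p$ there is an additional discretization term, whose worst-case size we determine up to a logarithm (Section 4).

4. **Arbitrary designs.** The upper bounds of [10] need no assumption on the design when the loss is taken with respect to the design measure. In that generality they extend to every $p<(d+3)/2$, and the fixed-design bound fails for $p>(d+3)/2$ (Section 6). We do not settle the endpoint.

A change of exponent as $p$ grows is familiar from Besov classes [6], where it comes with logarithmic factors. There are none in (1).

Our estimator chooses a smoothing window by minimizing an estimated bias plus a standard deviation. This rule is taken from Cai and Low [5] and from [4], where the windows are nested intervals. Here they are ellipsoids of all shapes and orientations, and two further facts are needed. First, convexity leaves only boundedly many windows that compete with the best one, so the selection costs no logarithm. Second, the local accuracy satisfies a sharp $L_{d+3}$ inequality (Theorem 3.2). Its proof uses a reciprocity between the volume of a cap and that of a dual region. Arya, Arya, da Fonseca and Mount [1] used such a reciprocity to count caps of a fixed width.

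Section 2 fixes notation and Section 3 studies the estimator. Sections 4, 5 and 6 treat fixed, random and arbitrary designs. Two auxiliary lemmas are proved in the Appendices.

## 2. Notation

We write $k:=d-1$ and $\tau:=\sigma/\sqrt n$. The unit ball of $\mathbb R^d$ is $B_d$. When a unit vector $u$ is fixed, we identify $u^\perp$ isometrically with $\mathbb R^k$ and call its unit ball $B$. The symbols $|\cdot|$, $\|\cdot\|$, $\mathrm{vol}_j$ and $\#$ denote Euclidean norm, operator norm, $j$-dimensional volume and cardinality. For a random variable $X$, put $\|X\|_q:=(\mathbb E|X|^q)^{1/q}$.

Positive constants $c,C$ depend only on $d$ and may change from line to line. A constant $C_q$ may also depend on $q$. We write $a\asymp b$ for $ca\le b\le Ca$.

All our constructions commute with rescaling $K$, $\sigma$, $\Gamma$ and the $Y_i$. **We therefore take $\Gamma=1$ in Section 3 and in all proofs.** Support functions of sets in $\mathcal K^d(1)$ are 1-Lipschitz on $\mathbb R^d$. Condition (2) then implies
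$$n\ge C,\qquad n^{-2}\le n^{-1-2/d}\le\tau^2\le1.\tag{3}$$

We use three standard facts.

1. *John's theorem* [11]. For each convex body $G\subseteq\mathbb R^k$ there are a point $g$ and a centered ellipsoid $E$ with $g+E\subseteq G\subseteq g+kE$.

2. *Gaussian maxima.* If $X_1,\dots,X_m$ are centered normal variables with variances at most 1, then $\|\max_j|X_j|\|_q\le C_q\sqrt{1+\log m}$.

3. *Two-point bound* (see [15, Lemma 2.6]). For every pseudometric $\ell$ and every estimator $\tilde K$,
$$\mathbb E_K\ell(\tilde K,K)+\mathbb E_L\ell(\tilde K,L)\ge\tfrac12\,\ell(K,L)\exp(-\mathrm{KL}(K,L)).\tag{4}$$
Here $\mathrm{KL}(K,L)=(2\sigma^2)^{-1}\sum_i\mathbb E(h_K(u_i)-h_L(u_i))^2$ is the Kullback–Leibler divergence between the two laws of the data.

## 3. The estimator

Throughout this section, $K\in\mathcal K^d(1)$ and $\tau\le1$.

### 3.1. The local rate

For a unit vector $u$ and $t>0$, let
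$$\mathrm{cap}(u,t):=\{z\in K:z\cdot u\ge h_K(u)-t\},\qquad V(u,t):=\mathrm{vol}_d\big(t^{-1}\mathrm{cap}(u,t)+B_d\big).$$
Fix $z_0\in K$ with $z_0\cdot u=h_K(u)$. For $\lambda\ge1$, convexity gives
$$\mathrm{cap}(u,t)\subseteq \mathrm{cap}(u,\lambda t)\subseteq z_0+\lambda(\mathrm{cap}(u,t)-z_0).$$
Hence $\lambda^{-d}V(u,t)\le V(u,\lambda t)\le V(u,t)$, so $V(u,\cdot)$ is continuous and nonincreasing. The *local rate* $\delta_K(u)$ is the unique solution $t$ of
$$t^2=\tau^2V(u,t).\tag{5}$$

For a ball, $\delta_K(u)$ has order $n^{-2/(d+3)}$. For a polytope, it has order $n^{-1/(d+1)}$ at a facet normal and $n^{-1/2}$ inside the normal cone of a vertex.

The set defining $V$ lies in a slab of thickness 3, so $c\le V(u,t)\le C(1+1/t)^k$. Therefore
$$c\tau\le\delta_K(u)\le C\tau^{2/(d+1)}=C\rho_\infty.\tag{6}$$
Under (2), it follows from (3) that
$$\delta_K(u)\ge c/n,\qquad \sigma^2/\delta_K^2(u)\ge c\,n^{2/(d(d+1))}.\tag{7}$$

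If $\lambda=1+2|u-u'|/t$, then $\mathrm{cap}(u',t)\subseteq\mathrm{cap}(u,\lambda t)$, and so $V(u',t)\le\lambda^dV(u,t)$. Taking $t=\delta_K(u)$ gives
$$\delta_K(u')\le\big(1+2|u-u'|/\delta_K(u)\big)^{d/2}\,\delta_K(u).\tag{8}$$
In particular, $\delta_K$ is continuous.

For fixed $u$ and $v\in u^\perp$, put
$$f(v):=h_K(u+v),\qquad f_0(v):=z_0\cdot(u+v),\qquad \Delta_u(v):=f(v)+f(-v)-2f(0).$$
The function $f$ is convex, and $f\ge f_0$ with equality at $0$. For $z\in\mathbb R^d$, let
$$U(z):=\{u'\in S^{d-1}:z\cdot u'>h_K(u')\}.$$
The following lemma is proved in Appendix A.

**Lemma 3.1.** *Let $\delta=\delta_K(u)$. There is a centered ellipsoid $M\subseteq B/2$ with $\mathrm{vol}_k(M)\asymp\tau^2/\delta^2$ such that:*

*(a) $0\le f-f_0\le\delta$ on $M$;*

*(b) if $\lambda\ge1$, $v\in B$ and $\Delta_u(v)\le\lambda\delta$, then $v\in C\lambda M$.*

*There is also an ellipsoid $Z(u)$ in the hyperplane $\{z:z\cdot u=h_K(u)+\delta\}$, with $\mathrm{vol}_k(Z(u))\ge c\,\delta^{d+1}/\tau^2$, such that:*

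*(c) every $z\in Z(u)$ satisfies $z\in K+3\delta B_d$ and $\nu(U(z))\le C\tau^2/\delta^2$.*

The next inequality is the source of the exponent $d+3$.

**Theorem 3.2.** *We have*
$$\int\delta_K^{d+3}\,d\nu\le C\tau^4.$$
*Consequently, $(\int\delta_K^q\,d\nu)^{1/q}\le C\rho_q$ for every $1\le q<\infty$.*

*Proof.* The sets $S_e:=\{u\in S^{d-1}:u\cdot e\ge d^{-1/2}\}$ cover the sphere as $e$ runs over the $2d$ signed coordinate vectors. It suffices to integrate over one of them.

For $y\in e^\perp$ and $r\ge0$, define
$$s(y):=\min_{u'\in S_e}\frac{h_K(u')-y\cdot u'}{e\cdot u'},\qquad U(y,r):=S_e\cap U\big(y+(s(y)+r)e\big).$$
The sets $U(y,r)$ increase with $r$ and equal $S_e$ for large $r$. By Fatou's lemma, $r^2\nu(U(y,r))$ is lower semicontinuous in $(y,r)$. Hence, for a constant $C_1$ chosen below,
$$r(y):=\max\{r\ge0:r^2\nu(U(y,r))\le C_1\tau^2\}$$
is well defined, finite and measurable.

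Fix $u\in S_e$ and put $\delta=\delta_K(u)$. Write a point $z\in Z(u)$ as $y+(s(y)+r)e$ with $y\in e^\perp$. Then
$$r=\max_{u'\in S_e}\frac{z\cdot u'-h_K(u')}{e\cdot u'}.$$
Taking $u'=u$ shows that $r\ge\delta$ and $u\in U(y,r)$. By Lemma 3.1(c), $r\le3\sqrt d\,\delta$ and
$$r^2\nu(U(y,r))\le9d\,\delta^2\,\nu(U(z))\le C_1\tau^2$$
for a suitable $C_1$. It follows that $r(y)\ge r\ge\delta$ and $u\in U(y,r(y))$. Also $|y|\le1+3\delta\le C$ by (6).

These conclusions hold for every $y$ in the projection of $Z(u)$ onto $e^\perp$. That projection has volume $(u\cdot e)\,\mathrm{vol}_k(Z(u))\ge c\delta^{d+1}/\tau^2$. Therefore
$$c\,\frac{\delta_K^{d+3}(u)}{\tau^2}\le\int_{|y|\le C}r(y)^2\,\mathbf 1\{u\in U(y,r(y))\}\,dy.$$
Integrate over $u\in S_e$. The right side becomes
$$\int_{|y|\le C}r(y)^2\,\nu(U(y,r(y)))\,dy\le C\tau^2,$$
which proves the first claim.

For $q\le d+3$, the second claim follows from Hölder's inequality. For $q>d+3$, (6) gives
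$$\int\delta_K^q\,d\nu\le C^q\tau^{2(q-d-3)/(d+1)}\tau^4=C^q\rho_q^q.\qquad\square$$

### 3.2. Estimation in one direction

Fix $u$. For the indices $i$ with $u_i\cdot u\ge1/2$, set
$$x_i:=\frac{u_i}{u_i\cdot u}-u\in u^\perp,\qquad y_i:=\frac{Y_i}{u_i\cdot u}.$$
Given the design, the $y_i$ are independent normal variables with means $f(x_i)$ and variances at most $4\sigma^2$.

Let $a_0=0$, and let $a_1,\dots,a_d$ be the vertices of a centered regular simplex in $\mathbb R^k$ with inradius 3. The balls $Q_j:=a_j+B$ are disjoint and lie in $3dB$. A simplex with one vertex in each of $Q_1,\dots,Q_d$ contains $2B$, because its support function is at least $3-1$ on unit vectors.

Let $\mathcal D$ be the set of upper triangular $k\times k$ matrices whose diagonal entries are integer powers of 2, and in which each entry is an integer multiple of the diagonal entry in its row. For $A\in\mathcal D$, put
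$$m_A:=\min\Big\{\lfloor n\det A\rfloor,\ \min_{0\le j\le d}\#\{i:x_i\in AQ_j\}\Big\}.$$
Call $A$ *admissible* if $\|A\|\le1/(3d)$ and $m_A\ge1$.

For admissible $A$, let $(x_{jl},y_{jl})$, $l=1,\dots,m_A$, be the first $m_A$ observations falling in $AQ_j$. Let $\hat g_l$ be the affine function with $\hat g_l(x_{jl})=y_{jl}$ for $j=1,\dots,d$. Define
$$\hat h_A:=\frac1{m_A}\sum_l\hat g_l(0),\qquad \hat b_A:=\frac1{m_A}\sum_l\big(\hat g_l(x_{0l})-y_{0l}\big),\qquad s_A:=\frac\sigma{\sqrt{m_A}}.$$
Our estimator of $h_K(u)$ is
$$\hat h(u):=\hat h_{\hat A},\qquad \hat A\in\operatorname*{arg\,min}_{A\text{ admissible}}\big(|\hat b_A|+s_A\big).\tag{9}$$
We set $\hat h(u):=0$ if no matrix is admissible.

In the rest of this subsection the design is held fixed. Let $\bar h_A$ and $b_A$ be the means of $\hat h_A$ and $\hat b_A$. On $2AB$, each value of $\hat g_l$ is a convex combination of $y_{1l},\dots,y_{dl}$. Hence both statistics are normal with standard deviation at most $3s_A$.

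Let $g_l:=\mathbb E\hat g_l$. The function $\phi_l:=g_l-f$ is concave, and it is nonnegative on $2AB$. For $x\in AB$ we have $x_{0l}=\frac13x+\frac23x'$ with $x'\in2AB$, so $\phi_l(x)\le3\phi_l(x_{0l})$. The average $\phi$ of the $\phi_l$ therefore satisfies $0\le\phi\le3b_A$ on $AB$. Since $\Delta_u(v)=2\phi(0)-\phi(v)-\phi(-v)$, we get
$$0\le\bar h_A-h_K(u)\le3b_A,\qquad \Delta_u\le6b_A\ \text{ on }AB.\tag{10}$$
In the other direction, $\phi_l\le g_l-f_0$, and $g_l-f_0$ interpolates $f-f_0$. Thus
$$b_A\le\max_{3dAB}(f-f_0).\tag{11}$$

**Lemma 3.3.** *Let $\delta=\delta_K(u)$ and $\beta\ge\delta$. If some admissible $A^*$ has $b_{A^*}+s_{A^*}\le\beta$, then for every $1\le q<\infty$,*
$$\|\hat h(u)-h_K(u)\|_q\le C_q\,\beta\,\big(1+\log(\beta/\delta)\big).$$

*Proof.* Write $r_A:=b_A+s_A$. We first show that
$$\#\{A\text{ admissible}:r_A\le\lambda\delta\}\le C\lambda^C\qquad\text{for }\lambda\ge1.\tag{12}$$
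For such an $A$, (10) and Lemma 3.1(b) give $AB\subseteq C\lambda M$. Since $s_A\le\lambda\delta$, we also have
$$\det A\ge m_A/n\ge\tau^2/(\lambda\delta)^2\ge c\lambda^{-2}\,\mathrm{vol}_k(M).$$
Write $M=TB$. Then $\|T^{-1}A\|\le C\lambda$ and $|\det(T^{-1}A)|\ge c\lambda^{-2}$, whence $\|A^{-1}T\|\le C\lambda^{k+1}$. Any two matrices $A,A'$ counted in (12) thus satisfy $\|A^{-1}A'\|\le C\lambda^{k+2}$. Lemma B.1(b) now gives (12).

Next put
$$\lambda_A:=\max(1,r_A/\beta),\qquad \zeta_A:=\frac{|\hat h_A-\bar h_A|+|\hat b_A-b_A|}{s_A},\qquad W:=\max_A\frac{\zeta_A}{\sqrt{\lambda_A}}.$$
Group the matrices according to $2^j\le\lambda_A<2^{j+1}$. By (12) and the bound for Gaussian maxima,
$$\|W\|_{4q}\le C_q\sum_{j\ge0}2^{-j/2}\sqrt{1+j+\log(\beta/\delta)}\le C_q\sqrt{1+\log(\beta/\delta)}.$$

Let $X:=1+\zeta_{A^*}$, so that $\|X\|_{4q}\le C_q$. The selection rule gives $|\hat b_{\hat A}|+s_{\hat A}\le\beta X$. With $\hat\lambda:=\lambda_{\hat A}$, it follows that
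$$r_{\hat A}\le\beta X+s_{\hat A}\zeta_{\hat A}\le\beta X(1+W)\hat\lambda^{1/2}.$$
Hence $\hat\lambda^{1/2}\le X(1+W)$. By (10),
$$|\hat h(u)-h_K(u)|\le3b_{\hat A}+s_{\hat A}\zeta_{\hat A}\le3\beta\hat\lambda+\beta XW\hat\lambda^{1/2}\le4\beta X^2(1+W)^2.$$
The Cauchy–Schwarz inequality finishes the proof. $\square$

### 3.3. From directions to sets

Let $w_1,\dots,w_J$ be a maximal $(1/n)$-separated subset of $S^{d-1}$. For $1\le q<\infty$, choose measurably
$$\hat K_q\in\operatorname*{arg\,min}_{L\in\mathcal K^d(1)}\sum_{j=1}^J|h_L(w_j)-\hat h(w_j)|^q.\tag{13}$$

**Remark 3.1.** As in Gardner and Kiderlen [7], one can take $\hat K_q=\mathrm{conv}\{z_1,\dots,z_J\}$, where the $z_j$ solve the convex program
$$\text{minimize }\sum_j|z_j\cdot w_j-\hat h(w_j)|^q\quad\text{subject to }|z_j|\le1,\ \ z_l\cdot w_j\le z_j\cdot w_j\ \text{ for all }j,l.$$
Here $J\le Cn^k$. An admissible matrix has its diagonal entries in $[1/n,1]$, and each diagonal allows at most $\prod_i(3/A_{ii})^k\le Cn^k$ matrices. So the program has size $n^{O(d)}$ and is set up in $n^{O(d)}$ arithmetic operations.

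**Lemma 3.4.** *Let $\psi\ge c/n$ be a continuous function on $S^{d-1}$ with $\psi(u')\le C\psi(u)$ whenever $|u-u'|\le1/n$. If $\|\hat h(u)-h_K(u)\|_{2q}\le C_q\psi(u)$ for all $u$, then*
$$\mathbb E_K\ell_q^2(\hat K_q,K)\le C_q\Big(\int\psi^q\,d\nu\Big)^{2/q}.$$

*Proof.* The Voronoi cell of $w_j$ lies between the spherical caps of radii $1/(2n)$ and $1/n$ about $w_j$, so its measure is $\asymp1/J$. Use the Lipschitz property on each cell, and then the fact that $K$ is a candidate in (13). This gives
$$\ell_q^q(\hat K_q,K)\le C_q\Big(n^{-q}+\frac1J\sum_j|\hat h(w_j)-h_K(w_j)|^q\Big).$$
Taking $\|\cdot\|_2$ on both sides yields
$$\|\ell_q(\hat K_q,K)\|_{2q}^q\le \frac{C_q}J\sum_j\psi^q(w_j)\le C_q\int\psi^q\,d\nu.\qquad\square$$

The next lemma rests on a form of Vitale's inequality [16].

**Lemma 3.5.** *Let $d+3\le q<\infty$, and let $\tilde K$ be an estimator with values in $\mathcal K^d(1)$. If $\mathbb E_K\ell_q^2(\tilde K,K)\le C\rho_q^2$, then $\mathbb E_K\ell_p^2(\tilde K,K)\le C\rho_p^2$ for all $p\in[q,\infty]$.*

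*Proof.* Abbreviate $\ell_p(\tilde K,K)$ to $\ell_p$. The function $|h_{\tilde K}-h_K|$ is 2-Lipschitz, so it is at least $\ell_\infty/2$ on a spherical cap of radius $\ell_\infty/4\le1/2$. Hence $\ell_\infty\le C\ell_q^{q/(q+k)}$, and
$$\ell_p\le\ell_\infty^{1-q/p}\ell_q^{q/p}\le C\ell_q^\theta,\qquad\theta:=\frac{1+k/p}{1+k/q}=\frac{\gamma_p}{\gamma_q}\le1.$$
Apply Jensen's inequality and note that $\rho_q^\theta=\rho_p$. $\square$

## 4. Fixed design setting

### 4.1. Upper bound

We use the design condition of [8]: for some constant $\kappa$,
$$\max_{u\in S^{d-1}}\min_i|u-u_i|\le\varepsilon:=\kappa\, n^{-1/(d-1)}.\tag{14}$$
The maximal packings used in [10] satisfy it. In this subsection all constants, including the one in (2), may depend on $\kappa$.

**Theorem 4.1.** *Assume (2) and (14). For $K\in\mathcal K^d(\Gamma)$ and $1\le p<\infty$,*
$$\mathbb E_K\ell_p^2(\hat K_p,K)\le C_p\big(\rho_p+\Gamma\varepsilon^{1+1/p}\log n\big)^2.\tag{15}$$
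*Moreover, there is a finite $q=q(d)$ such that $\mathbb E_K\ell_p^2(\hat K_q,K)\le C\rho_p^2$ for all $p\in[q,\infty]$. In particular,*
$$R_\infty(n)\le C\,\sigma^{4/(d+1)}\,\Gamma^{2(d-1)/(d+1)}\,n^{-2/(d+1)}.$$

*Proof.* Fix $u$, and let $\delta$ and $M$ be as in Lemma 3.1. Put $r:=C_2\varepsilon$ for a large constant $C_2$. By (3) we may assume $r\le1/5$. Define
$$\omega(u):=\max_{v\in rB}\Delta_u(v).$$

We first exhibit a good window. Obtain $M'$ from $M$ by replacing each semiaxis length $a$ by $\frac12\max(a,r)$. Then
$$\tfrac12M\cup\tfrac r2B\subseteq M'\subseteq\tfrac12(M+rB)\subseteq B.$$
Since $f-f_0\le\Delta_u$, convexity and Lemma 3.1(a) give $f-f_0\le\delta+\omega(u)$ on $M'$. By Lemma B.1(a), there is $A\in\mathcal D$ with $cM'\subseteq3dAB\subseteq M'$. It satisfies $n\det A\ge c\sigma^2/\delta^2\ge1$, by (7).

The map $u'\mapsto u'/(u'\cdot u)-u$ is Lipschitz on the unit vectors with $u'\cdot u\ge1/2$. By (14), every point of $B$ is therefore within $C_3\varepsilon$ of some $x_i$, for an absolute constant $C_3$. Choose $C_2$ so that $C_3\varepsilon B\subseteq\frac12AB$. Then $A(a_j+\frac12B)$ is covered by balls of radius $C_3\varepsilon$ centered at points $x_i\in AQ_j$. Comparing volumes gives
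$$m_A\ge c\,n\det A\ge c\sigma^2/\delta^2.$$

Thus $A$ is admissible, and (11) gives $b_A+s_A\le C(\delta+\omega(u))$. Apply Lemma 3.3, treating the cases $\omega(u)\le\delta$ and $\omega(u)>\delta$ separately. Since $\omega\le2r$ and $\delta\ge c/n$, we obtain
$$\|\hat h(u)-h_K(u)\|_{2p}\le C_p\psi(u),\qquad\psi:=\delta_K+(\omega+1/n)\log n.$$
The function $\omega$ is $C$-Lipschitz, because some rotation $O$ with $\|O-I\|=|u-u'|$ carries $u$ to $u'$. With (7) and (8), this shows that $\psi$ satisfies the conditions of Lemma 3.4.

We next integrate $\omega$. As $\Delta_u$ is convex and nonnegative, Jensen's inequality on balls of radius $r$ bounds $\omega(u)$ by $2^k$ times the average of $\Delta_u$ over $2rB$. Let $u\sim\nu$, and let $v$ be uniform on $2rB\subseteq u^\perp$. The laws of $u\pm v$ are rotation invariant, so
$$\int\omega\,d\nu\le2^{k+1}\,\mathbb E\big(\sqrt{1+|v|^2}-1\big)\int h_K\,d\nu\le C\varepsilon^2.$$
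Therefore $\int\omega^p\,d\nu\le C_p\varepsilon^{p+1}$. Also $n^{-1}\log n\le Cn^{-4/5}\le C\rho_p$ by (3). Lemma 3.4 and Theorem 3.2 now give (15).

Finally, (3) gives $\rho_q\ge n^{-(1+2/d)\gamma_q}$, and
$$(1+2/d)\gamma_\infty=\frac{d+2}{d(d+1)}<\frac1{d-1}.$$
So $\varepsilon\log n\le C\rho_q$ for some finite $q=q(d)\ge d+3$. Apply (15) with this exponent, and then Lemma 3.5. $\square$

### 4.2. Lower bound

The lower bound holds for every design. Its part for $p\le d+3$ is essentially known [9, 10], and we include the short argument for completeness.

**Theorem 4.2.** *Let the design be deterministic, or random and independent of the errors. If $n\ge C(\sigma/\Gamma)^2$, then $R_p(n)\ge c\rho_p^2$ for all $1\le p\le\infty$.*

*Proof.* For a uniformly distributed rotation $O$ and any design,
$$\mathbb E_O\,\mathrm{KL}(OK,OL)=\ell_2^2(K,L)/(2\tau^2).\tag{16}$$
The condition on $n$ allows us to assume $\rho_2\le\rho_\infty\le1/8$.

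Suppose first that $p\ge d+3$. Put $t=\rho_\infty$, fix a unit vector $v$, and take
$$K=B_d\cap v^\perp,\qquad L=\mathrm{conv}(K\cup\{tv\}).$$
At angle $\alpha$ from $v$, we have $h_L-h_K=(t\cos\alpha-\sin\alpha)_+$. This is at most $t$, vanishes for $\alpha\ge t$, and is at least $t/2$ for $\alpha\le t/4$. Thus
$$\ell_2^2(K,L)\le Ct^{d+1}=C\tau^2,\qquad\ell_p(K,L)\ge ct^{1+k/p}=c\rho_p.$$
By (16), some rotation of the pair has divergence at most $C$, and (4) gives the claim.

For $p\le d+3$ it suffices to treat $p=1$. Put $\eta=\rho_2$. Choose $m\ge c\eta^{-k/2}$ unit vectors $v_j$ for which the caps $S_j:=\{u:u\cdot v_j>1-\eta\}$ are disjoint. For $\theta\in\{0,1\}^m$, let
$$K_\theta:=\mathrm{conv}\big((1-\eta)B_d\cup\{v_j:\theta_j=1\}\big).$$
Then $h_{K_\theta}=1-\eta+\sum_j\theta_j\varphi_j$ on the sphere, where $\varphi_j(u)=(u\cdot v_j-1+\eta)_+$. These functions satisfy
$$\int\varphi_j\,d\nu\ge c\eta^{1+k/2},\qquad\int\varphi_j^2\,d\nu\le C\eta^{2+k/2}=C\tau^2.$$

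The divergence $D_j$ caused by changing $\theta_j$ does not depend on the other coordinates. By (16), we may rotate the family so that $m^{-1}\sum_jD_j\le C$. Apply (4) to the $L_1$ distance on $S_j$, average over $\theta$, and sum over $j$. For every estimator, Jensen's inequality then gives
$$2^{-m}\sum_\theta\mathbb E_{K_\theta}\ell_1(\tilde K,K_\theta)\ge c\eta^{1+k/2}\sum_j\exp(-D_j)\ge c\eta.\qquad\square$$

**Remark 4.1.** Apart from the logarithm, the second term in (15) is necessary for some designs. Start with a design satisfying (14) and fix a unit vector $e$. Move each $u_i$ with $|u_i\cdot e|<\varepsilon$ to a nearest unit vector with $|u\cdot e|=\varepsilon$. The new design satisfies (14) with $3\kappa$ in place of $\kappa$.

The sets $K=[-e,e]$ and $L=\mathrm{conv}(K\cup\varepsilon B_d)$ have equal support functions on this design, while $\ell_p(K,L)\ge c\varepsilon^{1+1/p}$. When $d\le5$ and $\sigma,\Gamma$ are fixed, the second term in (15) is negligible for every $p$.

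## 5. Random design setting

Here $u_1,\dots,u_n$ are independent with law $\nu$. Thin windows now receive their share of the observations, so there is no discretization term.

### 5.1. The minimax risk

**Theorem 5.1.** *Assume (2). For every $K\in\mathcal K^d(\Gamma)$, $u\in S^{d-1}$ and $1\le q<\infty$,*
$$\|\hat h(u)-h_K(u)\|_q\le C_q\,\delta_K(u).\tag{17}$$
*Moreover, simultaneously for all $1\le p\le\infty$,*
$$c\rho_p^2\le R_p(n)\le\sup_{K\in\mathcal K^d(\Gamma)}\mathbb E_K\ell_p^2(\hat K_{d+3},K)\le C\rho_p^2,\tag{18}$$
*where $c$ and $C$ depend only on $d$.*

*Proof.* Fix $u$, and let $\delta$ and $M$ be as in Lemma 3.1. By Lemma B.1(a), there is a nonrandom $A\in\mathcal D$ with $cM\subseteq3dAB\subseteq M$. Then $n\det A\ge c\sigma^2/\delta^2\ge1$, by (7).

The image of $\nu$ under $u'\mapsto u'/(u'\cdot u)-u$, restricted to $u'\cdot u\ge1/2$, has density at least $c$ on $B$. So the number of points $x_i$ in each $AQ_j$ is binomial with mean at least $c\sigma^2/\delta^2$. By Chernoff's bound and (7), the event $\Omega:=\{m_A\ge c\sigma^2/\delta^2\}$ satisfies, for a small enough $c$,
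$$\mathbb P(\Omega^c)\le(d+1)\exp\big(-c\,n^{2/(d(d+1))}\big).$$

On $\Omega$, the matrix $A$ is admissible, and $b_A+s_A\le C\delta$ by (11) and Lemma 3.1(a). Lemma 3.3 bounds the conditional $q$th moment of the error by $C_q\delta^q$.

For any design, $\hat h(u)$ is zero or a convex combination of the $y_i$, so the error is at most $3+2\max_i|\xi_i|$. By (3), its conditional $q$th moment is at most $C_q(n\tau)^q$. The event $\Omega^c$ thus contributes at most
$$C_q(n\tau)^q\,\mathbb P(\Omega^c)\le C_q\tau^q\le C_q\delta^q.$$
This proves (17).

By (7) and (8), Lemma 3.4 applies with $\psi=\delta_K$ and $q=d+3$. Theorem 3.2 then gives
$$\mathbb E_K\ell_{d+3}^2(\hat K_{d+3},K)\le C\rho_{d+3}^2.$$
The upper bound in (18) follows for $p\le d+3$ because $\ell_p\le\ell_{d+3}$, and for $p>d+3$ by Lemma 3.5. The lower bound is Theorem 4.2. $\square$

### 5.2. Lower bound at an individual set

The bound (17) is sharp at each $K$ and $u$, in the two-point sense of [4, 5].

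**Theorem 5.2.** *Assume (2). For every $K\in\mathcal K^d(\Gamma)$ and $u\in S^{d-1}$, there is a compact, convex $L$ with $K\subseteq L\subseteq K+3\delta_K(u)B_d$ such that every real-valued estimator $\tilde h$ satisfies*
$$\mathbb E_K|\tilde h-h_K(u)|+\mathbb E_L|\tilde h-h_L(u)|\ge c\,\delta_K(u).$$

*Proof.* Put $\delta=\delta_K(u)$, take $z\in Z(u)$, and let $L=\mathrm{conv}(K\cup\{z\})$. Then $h_L(u)-h_K(u)=\delta$. By Lemma 3.1(c), $0\le h_L-h_K\le3\delta$ on the sphere, and the difference vanishes outside $U(z)$. Hence
$$\mathrm{KL}(K,L)\le9\delta^2\nu(U(z))/(2\tau^2)\le C.$$
Now apply (4) to the parameter $h_K(u)$. $\square$

## 6. Arbitrary designs

Let $\mu$ be either the empirical measure of an arbitrary deterministic design, or the common law of independent random directions. Write $\ell_{p,\mu}$ for the $L_p(\mu)$ distance between support functions.

The case $p=2$ of the next result gives Theorems 3.1 and 4.1 of [10]. The estimator is a multiscale version of the minimum distance estimator of Yatracos [17]. We make no claim of computational efficiency for it.

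**Theorem 6.1.** *Let $n\ge(\sigma/\Gamma)^2$. There is an estimator $\check K$ such that, for all $2\le p<(d+3)/2$ and $K\in\mathcal K^d(\Gamma)$,*
$$\mathbb E_K\ell_{p,\mu}^2(\check K,K)\le\begin{cases}C_p\,\rho_2^2&\text{for fixed design},\\ C_p\,(1+\Gamma^2/\sigma^2)^{2/p}\rho_2^2&\text{for random design}.\end{cases}$$

*Proof.* Let $t$ range over the numbers $2^j\rho_2\le1$ with $j\ge0$. By Bronshtein's theorem [2], $\mathcal K^d(1)$ has a Hausdorff $t$-net $F_t$ with $\log\#F_t\le Ct^{-k/2}$. Let $\mathcal S_t$ consist of the sets
$$\{u\in S^{d-1}:h_L(u)-h_{L'}(u)>3t\},\qquad L,L'\in F_t,$$
and put $n_S:=\#\{i:u_i\in S\}$. Define a seminorm on $\mathbb R^n$ by
$$[a]:=\max_t\max_{S\in\mathcal S_t}t^{k/4}\,n_S^{-1/2}\Big|\sum_{i:u_i\in S}a_i\Big|,$$
where terms with $n_S=0$ are zero. Let $\check K$ minimize $[(Y_i-h_L(u_i))_i]$ over $L\in\mathcal K^d(1)$.

For $X:=[\xi]^2/\sigma^2$, a union bound gives
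$$\mathbb P(X>x)\le2\sum_t\exp\big((C-x/2)t^{-k/2}\big).$$
The numbers $t^{-k/2}$ are at least 1 and form a geometric progression, so $\mathbb EX\le C$.

Put $g=h_{\check K}-h_K$. By the definition of $\check K$, we have $[(g(u_i))_i]\le2[\xi]$. Approximating $\check K$ and $K$ in $F_t$ yields $S\in\mathcal S_t$ with
$$\{g>5t\}\subseteq S\subseteq\{g>t\}.$$
Thus $t\,n_S\le2[\xi]\,t^{-k/4}n_S^{1/2}$, that is, $n_S\le4\sigma^2Xt^{-(d+3)/2}$. The same argument applies to $-g$. Since $\rho_2^{(d+3)/2}=\sigma^2/n$, in the fixed design case we obtain
$$\mu\{|g|>5t\}\le CX(\rho_2/t)^{(d+3)/2}.\tag{19}$$

For random design, $\mathbb E\exp(-n_S)\le\exp(-n\mu(S)/2)$. By Markov's inequality and the same union bound,
$$X':=\max_t\max_{S\in\mathcal S_t}t^{k/2}(n\mu(S)-2n_S)_+$$
has $\mathbb EX'\le C$. As $t\le1$, (19) holds with $X+X'/\sigma^2$ in place of $X$.

Finally, $|g|\le2$, so
$$\int|g|^p\,d\mu\le(5\rho_2)^p+\sum_t(10t)^p\,\mu\{|g|>5t\}.$$
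For $p<(d+3)/2$, (19) bounds the sum by a convergent geometric series. Take expectations and apply Jensen's inequality with the exponent $2/p\le1$. $\square$

**Remark 6.1.** The fixed-design bound fails for $p>(d+3)/2$. Let $u_1=v$ and $u_2=\dots=u_n=-v$. Compare $K=\{0\}$ with the segment $L=[0,\min(\sigma,\Gamma)v]$. Then $\mathrm{KL}(K,L)\le1/2$, so by (4) the minimax risk is at least $c\min(\sigma,\Gamma)^2n^{-2/p}$. Some condition on the design is therefore needed to reach $p=d+3$.

## Appendix A

*Proof of Lemma 3.1.* Let $D$ be the orthogonal projection of $\mathrm{cap}(u,\delta)$ onto $u^\perp$, and let $G:=D/\delta+B$. The body $\delta^{-1}\mathrm{cap}(u,\delta)+B_d$ projects onto $G$. Its fibers have length at most 3, and those over $D/\delta+B/2$ have length at least 1. The latter set contains a translate of $G/2$. Hence
$$\mathrm{vol}_k(G)\asymp V(u,\delta)=\delta^2/\tau^2.$$

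By John's theorem, $g+E\subseteq G\subseteq g+kE$ for a point $g$ and a centered ellipsoid $E$. Put
$$E^\circ:=\{v\in u^\perp:h_E(v)\le1\},\qquad M:=E^\circ/(2k).$$
Since $\mathrm{vol}_k(E)\,\mathrm{vol}_k(E^\circ)=\mathrm{vol}_k(B)^2$, we have $\mathrm{vol}_k(M)\asymp\tau^2/\delta^2$. With $w(v):=h_D(v)+h_D(-v)$, comparison of widths gives
$$2h_E(v)\le w(v)/\delta+2|v|\le2k\,h_E(v).\tag{20}$$

(a) For $v\in M$, (20) gives $|v|\le1/2$ and $w(v)\le\delta$. Take $z\in K$ and put $s:=(z_0-z)\cdot u\ge0$, so that
$$(z-z_0)\cdot(u+v)=-s+(z-z_0)\cdot v.$$
If $s\le\delta$, then $z$ lies in the cap and this quantity is at most $w(v)\le\delta$. If $s>\delta$, then $z_0+(\delta/s)(z-z_0)$ lies in the cap. In that case $(z-z_0)\cdot v\le(s/\delta)w(v)\le s$, and the quantity is at most zero. Maximizing over $z$ proves (a).

(b) Restricting the maximum that defines $f$ to the cap gives $f(\pm v)\ge f(0)-\delta+h_D(\pm v)$. Thus $w(v)\le\Delta_u(v)+2\delta\le3\lambda\delta$. By (20), $2h_E(v)\le5\lambda$, so $v\in5k\lambda M$.

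(c) Set
$$Z(u):=\delta(g+E/2)+(h_K(u)+\delta)u.$$
Its volume is at least $c\delta^k\,\mathrm{vol}_k(G)\ge c\delta^{d+1}/\tau^2$.

Write a unit vector as $u'=au+v$ with $v\in u^\perp$, so that $|a|\le1$ and $|v|\le1$. Restricting to the cap once more,
$$h_K(u')\ge ah_K(u)-\delta+h_D(v)\ge ah_K(u)-2\delta+\delta\big(g\cdot v+h_E(v)\big).$$
For $z\in Z(u)$, on the other hand,
$$z\cdot u'\le ah_K(u)+\delta+\delta\big(g\cdot v+h_E(v)/2\big).$$
Subtracting gives
$$z\cdot u'-h_K(u')\le3\delta-\delta h_E(v)/2.$$

This shows that $z\in K+3\delta B_d$, and that $v\in6E^\circ$ whenever $u'\in U(z)$. The set $\{ru':0\le r\le1,\ u'\in U(z)\}$ therefore lies in the cylinder $6E^\circ+[-u,u]$. Comparing volumes gives $\nu(U(z))\le C\,\mathrm{vol}_k(E^\circ)\le C\tau^2/\delta^2$. $\square$

## Appendix B

The family $\mathcal D$ approximates every ellipsoid, yet contains few matrices comparable to a given one.

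**Lemma B.1.** *(a) For every nondegenerate centered ellipsoid $\mathcal E\subseteq\mathbb R^k$, there is $A\in\mathcal D$ with $c\,\mathcal E\subseteq AB\subseteq\mathcal E$.*

*(b) For $A\in\mathcal D$ and $\Lambda\ge1$, at most $(3\Lambda^2)^{k^2}$ matrices $A'\in\mathcal D$ satisfy both $\|A^{-1}A'\|\le\Lambda$ and $\|A'^{-1}A\|\le\Lambda$.*

*Proof.* The members of $\mathcal D$ are the products $PN$, where $P$ is diagonal with integer powers of 2 on the diagonal, and $N$ is an upper triangular integer matrix with unit diagonal. Such matrices $N$ form a group.

(a) Write $\mathcal E=TB$, with $T$ upper triangular and with positive diagonal. Choose $P$ so that the diagonal of $P^{-1}T$ lies in $[1,2)$. For $l=2,\dots,k$ in turn, subtract integer multiples of row $l$ from the rows above it, so that their entries in column $l$ lie in $[0,2)$.

This produces an upper triangular matrix $H=N^{-1}P^{-1}T$ with entries in $[0,2)$ and diagonal in $[1,2)$. Hence $\|H\|,\|H^{-1}\|\le2^j$ for an integer $j=j(d)$. The matrix
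$$A:=2^{-j}PN=2^{-j}TH^{-1}$$
belongs to $\mathcal D$ and satisfies $4^{-j}\mathcal E\subseteq AB\subseteq\mathcal E$.

(b) The matrix $A^{-1}A'=N^{-1}(P^{-1}P')N'$ is upper triangular, with the same diagonal as $P^{-1}P'$. These diagonal entries are powers of 2, and they are at least $1/\Lambda$ because $\|A'^{-1}A\|\le\Lambda$.

Every entry of $A^{-1}A'$ is therefore an integer multiple of the least power of 2 that is at least $1/\Lambda$. Each entry is also at most $\Lambda$ in absolute value, which leaves at most $3\Lambda^2$ possibilities for it. Since $A^{-1}A'$ determines $A'$, the bound follows. $\square$

## References

[1] Arya, R., Arya, S., da Fonseca, G. D. and Mount, D. M. (2019). Optimal bound on the combinatorial complexity of approximating polytopes. arXiv:1910.14459.

[2] Bronshtein, E. M. (1976). $\varepsilon$-entropy of convex sets and functions. *Siberian Math. J.* **17** 393–398.

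[3] Brunel, V.-E. (2018). Methods for estimation of convex sets. *Statist. Sci.* **33** 615–632.

[4] Cai, T. T., Guntuboyina, A. and Wei, Y. (2018). Adaptive estimation of planar convex sets. *Ann. Statist.* **46** 1018–1049.

[5] Cai, T. T. and Low, M. G. (2015). A framework for estimation of convex functions. *Statist. Sinica* **25** 423–456.

[6] Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1996). Density estimation by wavelet thresholding. *Ann. Statist.* **24** 508–539.

[7] Gardner, R. J. and Kiderlen, M. (2009). A new algorithm for 3D reconstruction from support functions. *IEEE Trans. Pattern Anal. Mach. Intell.* **31** 556–562.

[8] Gardner, R. J., Kiderlen, M. and Milanfar, P. (2006). Convergence of algorithms for reconstructing convex bodies and directional measures. *Ann. Statist.* **34** 1331–1374.

[9] Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. *IEEE Trans. Inform. Theory* **57** 2386–2399.

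[10] Guntuboyina, A. (2012). Optimal rates of convergence for convex set estimation from support functions. *Ann. Statist.* **40** 385–411.

[11] John, F. (1948). Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant* 187–204. Interscience, New York.

[12] Kur, G. and Putterman, E. (2022). An efficient minimax optimal estimator for multivariate convex regression. arXiv:2205.03368.

[13] Kur, G., Rakhlin, A. and Guntuboyina, A. (2020). On suboptimality of least squares with application to estimation of convex bodies. arXiv:2006.04046.

[14] Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[15] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

[16] Vitale, R. A. (1985). $L_p$ metrics for compact, convex sets. *J. Approx. Theory* **45** 280–287.

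[17] Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* **13** 768–774.
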